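\documentclass[aps,prd,10pt,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Magnetic moments of the $D_{s1}^{+}(2460)$ and its bottom partner in a molecular configuration from a chiral sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the magnetic moments of the $J^P=1^+$ molecules $D^*K$ and $\bar B^*K$, identified with the $D_{s1}^+(2460)$ and its bottom partner. At leading order in the chiral and heavy-quark expansions, the operator that couples the light quarks to a magnetic field is part of a conserved charge. This leads to a sum rule that holds to all orders in rescattering, includes the two-body current, and contains no new constant. In the isospin limit it reads $\mu(D_{s1})=\frac{X}{2}[\mu(D^{*0})+\mu(D^{*+})]+(1-X)\,\mu(D_s^*)$, where $X$ is the $D^*K$ compositeness. With experimental and lattice inputs we obtain $\mu(D_{s1})=0.42\pm0.20\,\mu_N$ and $\mu(\bar B_{s1})=0.01\pm0.17\,\mu_N$. These values are more precise than the light-cone sum rule results $-1.01\pm0.40\,\mu_N$ and $-1.14\pm0.25\,\mu_N$, and disagree with them. The quadrupole moments vanish at this order. The sum rule also fixes the previously unknown short-range amplitude in $D_{s1}(2460)\to D_{s0}^*(2317)\gamma$ and gives a width of $0.9^{+0.9}_{-0.6}$~keV.
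\end{abstract}

\maketitle

\section{Motivation}\label{motivation}

The $D_{s0}^*(2317)$ and the $D_{s1}(2460)$ were found in 2003 by BaBar~\cite{BaBar} and CLEO~\cite{CLEO}. Their masses are $2317.8\pm0.5$~MeV and $2459.5\pm0.6$~MeV, and both are narrower than $4$~MeV~\cite{PDG}. They lie about $45$~MeV below the $DK$ and $D^*K$ thresholds, far under the levels expected in the quark model. They have been described as $c\bar s$ chiral partners of the ground states~\cite{BEH}, as tetraquarks~\cite{ChengHou}, and as hadronic molecules~\cite{Barnes,Kolomeitsev,Guo07}. In the molecular picture they are bound by the leading chiral interaction between a heavy meson and a Goldstone boson, which also produces bottom partners. LHCb has recently discovered a narrow state near $5.70$~GeV that fits the scalar partner~\cite{LHCb}. The axial one, $\bar B_{s1}$, is expected $46$~MeV higher~\cite{Cleven11}.

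Magnetic moments test how spin and charge are shared inside such states. \"Ozdem~\cite{Ozdem} calculated them with QCD light-cone sum rules (LCSR) and molecular currents, and found
\begin{equation}\label{lcsr}
\mu(D^*K)=-1.01\pm0.40\,\mu_N,\qquad \mu(B^*K)=-1.14\pm0.25\,\mu_N .
\end{equation}
To our knowledge these are the only published values for the two molecules. They contain heavy-quark contributions of $-0.24\,\mu_N$ for charm and $+0.12\,\mu_N$ for bottom. Both signs are opposite to those required by heavy-quark spin symmetry, so an independent determination is needed.

Effective field theory has been applied to the closely related M1 decay $D_{s1}\to D_{s0}^*\gamma$~\cite{LutzSoyeur,Cleven14,Fu22}. In the recent analyses~\cite{Fu25,GHN} the meson loop is known, but a short-range term of comparable natural size is undetermined, including its sign. The same term stands in the way of a prediction for the magnetic moment.

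In this work we show that chiral symmetry fixes this term at leading order. Our starting point is the method of Jido \textit{et al.}~\cite{Jido} and Hyodo \textit{et al.}~\cite{Hyodo}, who obtained the magnetic moments of baryon resonances numerically by attaching a photon to the loops and vertices of a unitarized chiral amplitude. The new element is that, for heavy mesons, a Ward identity ties the photon vertex to the energy dependence of the strong interaction. The interaction can then be eliminated, leaving a relation between the magnetic moment, the compositeness~\cite{Weinberg}, and the moments of the ground-state mesons. The argument requires a Goldstone boson as a constituent. It therefore does not cover the $DK^*$ and $BK^*$ states, which were also studied in Ref.~\cite{Ozdem}.

Section~\ref{formalism} contains the Ward identity and the derivation of the sum rules. Section~\ref{numerical} gives the numerical results, their uncertainties, and the consequences for radiative decays. Section~\ref{sum} discusses the scope of the results.

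\section{Theoretical Foundations}\label{formalism}

We describe the ground-state heavy mesons by a field $H$ located at the origin. It carries the flavor $a=u,d,s$ of the light antiquark, the light spin $\vec\sigma/2$, and the spin $\vec\Sigma/2$ of the heavy quark $Q=c,b$. The Goldstone bosons enter through $U=\xi^2$ and $\xi=e^{i\pi}$, where $\pi=\phi^k\lambda^k/2f$ and $f=92.2$~MeV. All flavor matrices act on the antiquark index, so the light charge matrix is $q=\mathrm{diag}(-\frac23,\frac13,\frac13)$. In a constant magnetic field $B$ along the third axis, with $\vec A=\frac12\vec B\times\vec x$, the Lagrangian is~\cite{Wise,Amundson,Stewart}
\begin{align}\label{lag}
L={}&\frac{f^2}{4}\int d^3x\,\Tr\big[D_\mu U D^\mu U^\dagger+\chi(U+U^\dagger)\big]
+H^\dagger\Big[i\partial_t+\frac i2(\xi^\dagger\dot\xi+\xi\dot\xi^\dagger)-M-\frac{\Delta}{4}\,\vec\sigma\cdot\vec\Sigma\Big]H\nonumber\\
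&+B\,H^\dagger\big[\beta\,q_+\sigma_3+\mu_Q\Sigma_3\big]H,
\qquad q_+=\tfrac12(\xi^\dagger q\,\xi+\xi\,q\,\xi^\dagger).
\end{align}
Here $\chi$ and $M$ are diagonal mass matrices, $\Delta$ is the hyperfine splitting, and $\mu_Q\simeq e\,e_Q/2m_Q$ is the heavy-quark moment. Since $\Tr\,q=0$, the term with $\beta$ is the only light-quark magnetic operator at chiral order $p^2$. The remaining leading term is the axial coupling $\propto g_\pi H^\dagger\vec\sigma\cdot\vec\nabla\pi\,H$, which we consider in Sec.~\ref{hadronic}.

The magnetic moment $\mu$ is defined by the energy shift $-\mu B$ of the state with $J=J_3=1$. The derivation has three steps:
\begin{itemize}
\item The magnetic operator is related to the conserved electric charge.
\item This relation is used to find the field dependence of the S-wave scattering kernel.
\item The shift of the bound-state pole is expressed through its residues.
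\end{itemize}

\subsection{Chiral formulation}

Consider the flavor rotation $H\to RH$, $\xi\to R\xi R^\dagger$, with $R=e^{i\theta(t)q}$. It gives
\begin{align}
iH^\dagger\dot H&\to iH^\dagger\dot H-\dot\theta\,H^\dagger qH,\nonumber\\
\xi^\dagger\dot\xi&\to R\big[\xi^\dagger\dot\xi+i\dot\theta\,(\xi^\dagger q\,\xi-q)\big]R^\dagger,\nonumber\\
\xi\dot\xi^\dagger&\to R\big[\xi\dot\xi^\dagger+i\dot\theta\,(\xi\,q\,\xi^\dagger-q)\big]R^\dagger .
\end{align}
The terms containing $H^\dagger qH$ cancel in $L$, and terms without time derivatives are invariant. To first order in $\dot\theta$ one finds $\delta L=-\dot\theta\,\hat Q$, with
\begin{equation}\label{noether}
\hat Q=H^\dagger q_+H+Q_\phi,\qquad
Q_\phi=-\frac{if^2}{4}\int d^3x\,\Tr\big([q,U]\dot U^\dagger+[q,U^\dagger]\dot U\big).
\end{equation}
Thus $\hat Q$ is the conserved charge of the light degrees of freedom, and $Q_\phi$ is the part carried by the Goldstone field. For all states with $Q\bar s$ quantum numbers, $\hat Q=\frac13$. The operator $H^\dagger q_+H$ in Eq.~(\ref{noether}) is the same one that multiplies $\beta$ in Eq.~(\ref{lag}).

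At $B=0$ the spins appear in Eq.~(\ref{lag}) only in the hyperfine term, which commutes with the rest of the Hamiltonian. An S-wave molecule is therefore the product of a spin state and a rotationally invariant state of the remaining variables. The latter is common to the $J=0$ and $J=1$ partners. The orbital coupling of the bosons to $B$ is a component of a vector operator, so its expectation value in this state vanishes. By Eq.~(\ref{noether}), the magnetic operator within the doublet is
\begin{equation}\label{ward}
\hat\mu_3=\mu_Q\Sigma_3+\ell\,\sigma_3,\qquad \ell=\beta\big(\tfrac13-\langle Q_\phi\rangle\big).
\end{equation}
This identity is exact for the Lagrangian~(\ref{lag}), with any number of bosons and any regulator that preserves the flavor rotation.

Let $t$ be the matrix element of $\hat\mu_3$ between the $J_3=0$ states with $J=1$ and $J=0$, and let $\mathcal D$ be the quadrupole moment. Then
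\begin{equation}\label{doublet}
\mu=\mu_Q+\ell,\qquad t=\mu_Q-\ell,\qquad \mathcal D=0 .
\end{equation}
These three relations also hold in QCD at leading order in the heavy-quark expansion, because the light degrees of freedom have spin $\frac12$. In particular, they cannot support an operator of rank two. For the ground-state vector meson $Q\bar a$ we write in the same way $\mu_a=\mu_Q+\ell_a$ and $t_a=\mu_Q-\ell_a$. At tree level, $\ell_a=\beta q_a$.

\subsection{Hadronic formulation}\label{hadronic}

We now turn to the coupled channels $D^{*0}K^+$, $D^{*+}K^0$ and $D_s^{*+}\eta$, or their bottom analogues, labeled by $a=u,d,s$. The boson in channel $a$ has charge $e_a$, and charge conservation gives
\begin{equation}\label{charge}
q_a+e_a=\tfrac13 .
\end{equation}
In the sector $\sigma_3=\Sigma_3=1$, the S-wave amplitude at total energy $E$ can be written as~\cite{Oller}
\begin{equation}\label{bs}
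T=V+VGT .
\end{equation}
The diagonal matrix $G$ contains the two-body cuts, and the symmetric kernel $V$ is calculated order by order in the chiral expansion. All dependence on $B$ is needed only to first order.

The field changes the rest energy of the heavy meson from its mass $M_a$ to $M_a-\mu_aB$, and has no orbital effect in the S wave. The loop function depends on the energy measured from this rest energy, so
\begin{equation}\label{gshift}
G_a(E,B)=G_a(E+\mu_aB).
\end{equation}
Its explicit form is not needed in the derivation.

To find the kernel, we expand
\begin{equation}
\tfrac i2(\xi^\dagger\dot\xi+\xi\dot\xi^\dagger)=\tfrac i2[\pi,\dot\pi]+\dots,\qquad
q_+=q-\tfrac12[\pi,[\pi,q]]+\dots
\end{equation}
The first term is the Weinberg--Tomozawa interaction. It gives $V_{ab}=C_{ab}(\omega_a+\omega_b)/4f^2$, where $\omega_a$ are the boson energies and $C_{ab}$ are SU(3) coefficients. The double commutator is the two-body current. The two vertices combine into
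\begin{equation}\label{vertex}
\frac i2\,H^\dagger\big[\pi,\ \dot\pi-i\beta B\,[q,\pi]\big]H .
\end{equation}
An incoming boson has $\dot\pi=-i\omega_a\pi$ and $[q,\pi]=e_a\pi$, and both signs reverse for an outgoing one. The two-body current therefore replaces each $\omega_a$ by $\omega_a+\beta Be_a$. On shell, $\omega_a=E-M_a+(\mu_Q+\beta q_a)B$. With Eq.~(\ref{charge}),
\begin{equation}
\omega_a+\beta Be_a=E-M_a+\big(\mu_Q+\tfrac13\beta\big)B=E-M_a+\mu_sB .
\end{equation}
The shift is the same in every channel. Hence, at leading order,
\begin{equation}\label{vshift}
V(E,B)=V(E+\mu_sB,0).
\end{equation}
The kernel responds to the field as if it had the magnetic moment of the $D_s^*$, or of the $\bar B_s^*$ in the bottom sector.

The axial coupling does not change Eq.~(\ref{vshift}). At a static source it emits and absorbs only P-wave bosons. This remains true to first order in $B$, because $\vec A$ vanishes at the origin and the orbital coupling conserves the partial wave. Its pole diagrams thus do not contribute to the S wave. Its one-body loops are included when the physical values of $\mu_a$ are used.

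Beyond leading order we define a remainder $W$ by
\begin{equation}\label{wdef}
\partial_BV=\mu_s\,\partial_EV+W .
\end{equation}
The leading magnetic vertex is of order $p^2$, and $W$ starts at order $p^3$. It collects two-body loops, subleading contact terms, boson exchange through the anomaly, and recoil. Relative to the leading two-body current it is suppressed by $m_K/4\pi f$ or $m_K/M_a$.

\subsection{Sum rules for magnetic and quadrupole moments}

Near the bound state, $T\simeq gg^T/(E-M_R)$. For arbitrary variations of $V$ and $G$, Eq.~(\ref{bs}) implies
\begin{equation}
\delta T=(1+TG)\,\delta V\,(1+GT)+T\,\delta G\,T .
\end{equation}
Comparing the double poles on the two sides gives
\begin{equation}\label{dm}
\delta M_R=\psi^T\delta V\psi+g^T\delta G\,g,\qquad \psi=G(M_R)\,g .
\end{equation}
A common shift $E\to E+\epsilon$ in $V$ and $G$ moves the pole by $-\epsilon$. This yields the known normalization condition~\cite{Sekihara}
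\begin{equation}\label{norm}
\sum_aX_a+Z=1,\qquad X_a=-g_a^2\,\partial_EG_a,\qquad Z=-\psi^T\partial_EV\psi ,
\end{equation}
where $X_a$ is the compositeness in channel $a$.

For the magnetic field, $\delta M_R=-\mu B$. Inserting Eqs.~(\ref{gshift}) and (\ref{wdef}) into Eq.~(\ref{dm}), we find
\begin{equation}\label{three}
\mu=\sum_aX_a\mu_a+Z\mu_s-\psi^TW\psi .
\end{equation}
By Eq.~(\ref{norm}), $X_s+Z=1-X_u-X_d$. Together with Eq.~(\ref{doublet}), this gives our main result:
\begin{align}
\mu&=\mu_s+X_u(\mu_u-\mu_s)+X_d(\mu_d-\mu_s)-\psi^TW\psi,\label{srmu}\\
t&=t_s+X_u(t_u-t_s)+X_d(t_d-t_s)+\psi^TW\psi,\label{srt}
\end{align}
with $W=0$ and $\mathcal D=0$ at leading order. The kernel, the coefficients $C_{ab}$ and the $\eta$ channel have all dropped out. The isospin-violating $D_s^*\pi^0$ channel would drop out in the same way. Only the kaon compositeness $X=X_u+X_d$ and its small isospin splitting remain.

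Three checks are available. First, at zero binding $X\to1$ and $\psi^TW\psi\to0$, and the moment becomes that of the constituents. Second, the coefficient of $\mu_Q$ is exactly one, as heavy-quark symmetry requires. The loops alone would give $1-Z$. Third, for $\ell_a=\beta q_a$, Eq.~(\ref{srmu}) gives $\ell=\beta(\frac13-X_u)$. This is Eq.~(\ref{ward}), since the $K^+$ is the only charged boson present and has weight $X_u$.

\section{Numerical Evaluations}\label{numerical}

The ground-state inputs follow from the M1 widths,
\begin{equation}\label{width}
\Gamma(1\to0\,\gamma)=\frac{\alpha}{3}\,\frac{k^3}{m_p^2}\,\frac{M_0}{M_1}\Big(\frac{t}{\mu_N}\Big)^2 ,
\end{equation}
where $k$ is the photon energy and $M_J$ are the meson masses. We take masses and branching fractions from Ref.~\cite{PDG}. The widths are $\Gamma(D^{*+}\to D^+\gamma)=1.33\pm0.33$~keV and $\Gamma(D^{*0}\to D^0\gamma)=19.5\pm0.9$~keV. The latter uses the total width $55.3$~keV obtained from isospin symmetry~\cite{Guo19}. The signs $t_u>0$ and $t_d<0$ are those of the tree-level expressions.

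For $D_s^*\to D_s\gamma$ we use the lattice form factors $V_c=1.23(7)$ and $V_s-2V_c=0.61(12)$~\cite{HPQCD}. Their conversion factor to the normalization of Eq.~(\ref{width}) is $N=2m_p\sqrt{M_1/M_0}/(M_1+M_0)=0.4764$. Hence
\begin{equation}
\mu_c=\tfrac23NV_c\,\mu_N=0.391(22)\,\mu_N,\qquad t_s=-\tfrac13N(V_s-2V_c)\,\mu_N=-0.097(19)\,\mu_N .
\end{equation}
The diagonal moments are $\mu_a=2\mu_c-t_a$. For bottom we keep the same $\ell_a=\mu_c-t_a$ and take $\mu_b=-0.065(10)\,\mu_N$, corresponding to $m_b\simeq4.8$~GeV.

The compositeness is obtained from the residues of Ref.~\cite{Fu22}, which rest on a chiral amplitude fitted to lattice scattering lengths~\cite{Liu}. In covariant normalization they are $\hat g_{D^*K}=10.1^{+0.8}_{-0.9}$~GeV and $\hat g_{D_s^*\eta}=7.9\pm0.3$~GeV, and each charge channel has the coupling $\hat g_{D^*K}/\sqrt2$. That amplitude includes the next-to-leading kernel, whose effect on the sum rules is part of $W$. The formula in the Appendix gives the entries of Table~\ref{inputs}, from which
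\begin{equation}
X=0.58\pm0.10,\qquad Z=0.28 .
\end{equation}
An independent analysis of lattice energy levels found $X=0.57\pm0.21\pm0.06$~\cite{MT}, although values close to one have also been reported~\cite{Bali}.

\begin{table}[htb]
\caption{Inputs of the sum rules in the charm sector.}\label{inputs}
\begin{ruledtabular}
\begin{tabular}{llccc}
$a$&Channel&$t_a\,[\mu_N]$&$\mu_a\,[\mu_N]$&$X_a$\\ \hline
$u$&$D^{*0}K^+$&$\phantom{-}1.719(40)$&$-0.938$&$0.306$\\
$d$&$D^{*+}K^0$&$-0.455(56)$&$\phantom{-}1.236$&$0.277$\\
$s$&$D_s^{*+}\eta$&$-0.097(19)$&$\phantom{-}0.878$&$0.135$
\end{tabular}
\end{ruledtabular}
\end{table}

For the bottom partner, Ref.~\cite{Fu22} gives $\hat g_{\bar B^*K}=22.5$~GeV with a pole at $5774$~MeV, which corresponds to $X=0.64$. The LHCb state suggests a mass near $5745$~MeV, where the same residue gives $X=0.50$. We adopt $X=0.57\pm0.10$ to cover both cases and neglect isospin breaking.

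With these inputs and a fixed ratio $X_u/X_d$, the sum rules become
\begin{equation}\label{linear}
\mu(D_{s1})=(0.878-0.781X)\,\mu_N,\qquad
\mu(\bar B_{s1})=(0.423-0.729X)\,\mu_N .
\end{equation}

Besides the errors of the inputs and of $X$, there are two truncation errors. Both are power-counting estimates rather than bounds. The first comes from $W$. The leading two-body current has the size $Z\beta/2$, where $\frac12$ is the mean kaon charge and $\beta=t_u-t_d=2.17\,\mu_N$. We therefore assign
\begin{equation}\label{werr}
|\psi^TW\psi|\sim Z\,\frac{\beta}{2}\,\frac{m_K}{4\pi f}=0.13\,\mu_N
\end{equation}
in both sectors. As a cross-check, a different definition of $G$ changes the nonsingular part of the integral $I_a$ in the Appendix by an amount of order one. A unit change moves $\mu(D_{s1})$ by $0.08\,\mu_N$, which is within Eq.~(\ref{werr}).

The second error comes from using heavy-quark symmetry to pass from charmed transition moments to diagonal moments. We assign $\Lambda_{\rm QCD}/m_c\simeq25\%$ independently to $X_u\ell_u+X_d\ell_d$, to $(1-X)\ell_s$ and, for charm, to $\mu_c$. The results are collected in Table~\ref{results}.

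\begin{table}[htb]
\caption{Magnetic moments, their heavy and light parts, and the error budget, in units of $\mu_N$. Errors are added in quadrature.}\label{results}
\begin{ruledtabular}
\begin{tabular}{llccccccc}
&&&&&\multicolumn{4}{c}{Error from}\\
State&Method&$\mu$&$\mu_Q$&$\ell$&inputs&$X$&$W$&$1/m_c$\\ \hline
$D^*K$&this work&$\phantom{-}0.42\pm0.20$&$\phantom{-}0.39$&$\phantom{-}0.03$&0.049&0.078&0.131&0.118\\
&LCSR~\cite{Ozdem}&$-1.01\pm0.40$&$-0.24$&$-0.77$&&&&\\
$\bar B^*K$&this work&$\phantom{-}0.01\pm0.17$&$-0.065$&$\phantom{-}0.07$&0.032&0.073&0.131&0.063\\
&LCSR~\cite{Ozdem}&$-1.14\pm0.25$&$\phantom{-}0.12$&$-1.26$&&&&
\end{tabular}
\end{ruledtabular}
\end{table}

We draw the following conclusions from these numbers:
\begin{itemize}
\item The uncertainties are smaller than those of Eq.~(\ref{lcsr}) by factors of $2$ and $1.5$. The central values differ by $3.2$ and $3.8$ combined standard deviations. The bottom calculation of Ref.~\cite{Ozdem} has the same constituents as ours, but uses a mass above $6$~GeV, which exceeds the $\bar B^*K$ threshold.

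\item The disagreement does not depend on the value chosen for $X$. Over the whole interval $0\le X\le1$, Eq.~(\ref{linear}) places $\mu(D_{s1})$ between $0.10\,\mu_N$ and $0.88\,\mu_N$, and $\mu(\bar B_{s1})$ between $-0.31\,\mu_N$ and $0.42\,\mu_N$. Reproducing even the light parts of the LCSR results would require $X\simeq1.7$ and $X\simeq2.4$.

\item The heavy parts are fixed independently of chiral dynamics. An S-wave $D^*K$ or $\bar B^*K$ state with $J_3=1$ has $\Sigma_3=+1$. Its heavy-quark contribution must have the sign of $e_Q$ and fall as $1/m_Q$. The LCSR values have the opposite signs, and their ratio of $-\frac12$ shows no mass suppression.

\item The light part nearly vanishes. The kaon component carries a negative light moment, about $-0.24\,\mu_N$ in the isospin limit, while the remainder carries $\ell_s=+0.49\,\mu_N$. The moment of the $D_{s1}(2460)$ is thus essentially that of its charm quark, the reverse of the hierarchy found in Ref.~\cite{Ozdem}.
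\end{itemize}

\subsection*{Experimental Implications and Observables}

The static moments are hard to measure, but Eq.~(\ref{srt}) can be tested directly. It relates measured transition moments to another transition moment, so the $1/m_c$ error from the conversion to diagonal moments is absent. At leading order the operator acts at the position of the heavy meson, and the finite photon momentum introduces no form factor. We obtain
\begin{equation}
t(D_{s1}\to D_{s0}^*)=(-0.097+0.781X)\,\mu_N=0.36\pm0.15\,\mu_N .
\end{equation}
With $k=137.6$~MeV, Eq.~(\ref{width}) gives $\Gamma=6.79\,(t/\mu_N)^2$~keV, so that
\begin{equation}\label{gamma}
\Gamma\big(D_{s1}(2460)\to D_{s0}^*(2317)\gamma\big)=0.9^{+0.9}_{-0.6}\ \text{keV}.
\end{equation}
At leading order the width cannot exceed $3.2$~keV for any $0\le X\le1$.

Reference~\cite{Fu25} writes this width as $47\,(0.190+\kappa_{\rm cont})^2$~keV. The contact coupling is varied there over $[-0.4,0.4]$, which allows widths from zero to $16$~keV. Both that loop amplitude and our $t$ take their sign from the $D^{*0}K^+$ channel. Matching the total amplitudes therefore gives $0.190+\kappa_{\rm cont}=0.38\,t/\mu_N$, or
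\begin{equation}
\kappa_{\rm cont}=-0.05\pm0.06 .
\end{equation}
This also supplies the missing input for the three-body decays $D_{s1}\to DK\gamma$ calculated in that work.

For the total width of about $200$~keV estimated in Ref.~\cite{Fu25}, Eq.~(\ref{gamma}) corresponds to a branching fraction near $0.4\%$. The present value, $3.7^{+5.0}_{-2.4}\%$~\cite{PDG}, is $1.4$ standard deviations higher. A confirmed width near $7$~keV would contradict the sum rule. A width in the predicted range would determine $X$ with a theoretical error of about $0.17$. In the bottom sector, $t=-0.14\pm0.17\,\mu_N$ and $k\simeq46$~MeV imply $\Gamma(\bar B_{s1}\to\bar B_{s0}^*\gamma)\lesssim0.03$~keV.

\section{Discussion and Outlook}\label{sum}

We have derived a sum rule for the magnetic moments of the $D^*K$ and $\bar B^*K$ molecules. At leading order, the part of the state that is not a kaon and a heavy meson has the magnetic moment of the $Q\bar s$ vector ground state. This follows from the Ward identity and holds to all orders in rescattering. It gives $\mu(D_{s1})=0.42\pm0.20\,\mu_N$ and $\mu(\bar B_{s1})=0.01\pm0.17\,\mu_N$, and turns the M1 width of the $D_{s1}(2460)$ into a prediction.

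The derivation assumes the molecular picture, in the sense that the kernel has a chiral expansion. A bare $c\bar s$ state with moment $\mu_0$ would add a term $hh^T/(E-M_{\rm bare}+\mu_0B)$ to $V$. For a field-independent coupling $h$, Eqs.~(\ref{wdef}) and (\ref{three}) show that $\mu$ shifts by $Z_0(\mu_0-\mu_s)$, where $Z_0$ is the weight of the bare state. In the nonrelativistic quark model a $p_{1/2}$ antiquark has the moment $\ell_s/3$, so the shift is $-0.33\,Z_0\,\mu_N$. Even for $Z_0=1-X$, this estimate is comparable to the error in Eq.~(\ref{werr}).

Two questions remain open. The quadrupole moments first appear at order $1/m_Q$, and we have not calculated that term. The $DK^*$ and $BK^*$ configurations contain no Goldstone boson, so no analogous identity fixes their two-body current, and we give no new values for them.

Lattice QCD can test Eq.~(\ref{srmu}) directly. The masses and compositeness of these states are already being computed~\cite{Meinel}. Adding the magnetic moments of the axial and vector mesons on the same ensembles would remove the conversion error and measure $\psi^TW\psi$, the only correction to the sum rule.

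\appendix
\section*{Appendix: Explicit expression for the compositeness $X_a$}

In covariant normalization the pole term is $\hat g_a\hat g_b/(s-M_R^2)$ and $X_a=-\hat g_a^2\,\partial G_a/\partial s$. This agrees with Eq.~(\ref{norm}), because constant normalization factors cancel between the residue and the loop. For a heavy meson of mass $M_a$ and a boson of mass $m_a$, the standard scalar loop gives, at $s=M_R^2$,
\begin{equation}
X_a=\frac{\hat g_a^2\,I_a}{16\pi^2s},\qquad
I_a=\int_0^1dx\,\frac{s\,x(1-x)}{xM_a^2+(1-x)m_a^2-x(1-x)s}.
\end{equation}
The denominator equals $s[(x-x_0)^2+y^2]$, where
\begin{equation}
x_0=\frac{s+m_a^2-M_a^2}{2s},\qquad y^2=\frac{m_a^2}{s}-x_0^2 .
\end{equation}
Writing $x(1-x)=x_0(1-x_0)+y^2+(1-2x_0)(x-x_0)-[(x-x_0)^2+y^2]$ and integrating term by term, we find
\begin{equation}
I_a=\frac{x_0(1-x_0)+y^2}{y}\Big[\arctan\frac{1-x_0}{y}+\arctan\frac{x_0}{y}\Big]+(1-2x_0)\ln\frac{M_a}{m_a}-1 .
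\end{equation}
The values used in Sec.~\ref{numerical} are as follows.
\begin{center}
\begin{tabular}{lcccc}
\hline\hline
Channel&\quad$M_R$ [MeV]\quad&$x_0$&$y$&$I_a$\\ \hline
$D^{*0}K^+$&2459.5&\quad0.1873\quad&\quad0.0723\quad&\quad5.72\quad\\
$D^{*+}K^0$&2459.5&0.1864&0.0786&5.19\\
$D_s^{*+}\eta$&2459.5&0.1560&0.1590&2.06\\
$\bar B^*K$&5774&0.0785&0.0348&6.67\\
$\bar B^*K$&5745&0.0742&0.0440&5.13\\
\hline\hline
\end{tabular}
\end{center}

\end{document}
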